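\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\PTr}[1]{\mathrm{Tr}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{The modulus of continuity of quantum entropy\\ for many-body systems of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\pagebreak

\section{Introduction}

In infinite dimensions the von Neumann entropy is discontinuous, so every approximation argument involving it needs a continuity condition. Shirokov \cite{Sh} found a general one. He constructed continuous approximators $H_k$ of the entropy $H$ from ensembles of states of rank $\leq k$. He then showed that $H$ is continuous on any set on which the error $\Delta_k=H-H_k$ tends to zero uniformly. This \textit{uniform approximation property} is also necessary for continuity on compact sets, though not on general ones.

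Information theory and statistical mechanics require more. They need an explicit modulus of continuity. They need it for the entropy conditioned on an arbitrary quantum system. And they need it for the entropy per site of $n$ subsystems, uniformly in $n$, in a distance which stays small when every site is slightly perturbed. The trace distance does not have the last property, while the quantum Wasserstein distance \cite{DMTL} does.

These requirements have so far been treated separately. For one finite dimensional system the optimal modulus of the entropy is given by the Fannes--Audenaert inequality \cite{Fannes,Aud}. For the conditional entropy it was found recently by Berta, Costa Rico, Kossmann, Lami and Zeiss \cite{BCKLZ}, following \cite{AF,Winter,AS}; they list the energy constrained case as a further direction. Under an energy constraint the optimal modulus is known for the entropy itself \cite{BDJ,BDJS}, and asymptotically tight bounds are known for the conditional entropy \cite{Winter,Sh-AFW}. In the Wasserstein distance, De Palma and Trevisan \cite{DT} obtained a bound independent of $n$ for the unconditional entropy of finite dimensional sites. Bounds of this kind are used in the theory of almost i.i.d.\ sources \cite{GDL,MSR}.

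In this paper we meet the three requirements at once, assuming neither finite dimension nor an energy constraint nor compactness. Let $\rho$ and $\sigma$ be states of $n$ sites $A=A_1\ldots A_n$ and an arbitrary system $B$, at Wasserstein distance per site at most $\eps$. Let $\bar\rho$ and $\bar\sigma$ be their mean one-site marginals, assumed to have finite entropy. We prove that
$$
\frac1n\left|H(A|B)_\rho-H(A|B)_\sigma\right|\leq h_2(\eps)+\Theta_\eps(\bar\rho)+\Theta_\eps(\bar\sigma).
$$
Here $h_2$ is the binary entropy, and the \textit{tail entropy} $\Theta_\eps(\omega)$ is the largest entropy carried by a part of $\omega$ of weight $\eps$. It is given by an explicit formula. The inequality is optimal up to the term $h_2(\eps)$ \textit{for every marginal and every $n$}, and this term cannot be replaced by a smaller universal one. A refined form of the inequality contains the bounds of \cite{Aud,AS,DT} and the main bound of \cite{BCKLZ}.

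The tail entropy turns out to be a Legendre transform of Shirokov's function $\Delta_k$. This gives the exact meaning of the uniform approximation property. An arbitrary set has this property if and only if the conditional entropy per site is equicontinuous on all many-body states with marginals in this set. For one system with bounded energy we determine the modulus of the conditional entropy up to $o(\eps)$. For bosonic modes we obtain continuity of the entropy per mode in a phase space transport distance, without the regularity assumptions needed in the classical case \cite{PW}.

The proof uses two known ideas. The first is to linearize the conditional entropy at a comparison operator built from one of the two states \cite{BCKLZ}. The second is that local noise makes the logarithm of a density Lipschitz \cite{PW}; see \cite{DR,MSR} for related quantum arguments. In infinite dimensions there is no depolarizing noise to which these ideas could be applied. The new ingredient is to replace the noise channel by a map which does not preserve the trace and which \textit{amplifies} the improbable levels of each site. The amplification cancels in the Lipschitz estimate, and its cost is exactly $\Delta_k$.

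\section{Preliminaries}

All Hilbert spaces are separable and all logarithms are natural. Let $\eta(x)=-x\log x$ and $h_2(x)=\eta(x)+\eta(1-x)$. As in \cite{Sh}, the entropy is extended homogeneously to positive trace class operators by
$$
H(\tau)=\Tr\eta(\tau)-\eta(\Tr\tau).
$$
If $\tau_1,\tau_2\geq0$ and $\tau_1+\tau_2$ is a state, then \cite{OP}
\begin{equation}\label{mix}
H(\tau_1)+H(\tau_2)\leq H(\tau_1+\tau_2)\leq H(\tau_1)+H(\tau_2)+h_2(\Tr\tau_1).
\end{equation}
The relative entropy $H(\cdot\|\cdot)$ does not increase under channels. Both it and the entropy are lower semicontinuous \cite{OP}.

Throughout, $A=A_1\ldots A_n$ consists of $n$ \textit{sites} with the same Hilbert space $\mathcal H$, and $B$ is an arbitrary system, possibly trivial. For a state $\rho$ of $AB$ we write $\rho_i$ for its marginal on $A_i$ and put $\bar\rho=n^{-1}\sum_i\rho_i$.\vspace{5pt}

\textbf{Note:} All one-site states below are assumed to have finite entropy. Nothing is assumed about $B$.\vspace{5pt}

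The conditional entropy is then the finite quantity (cf.\ \cite{Kuz})
\begin{equation}\label{ce}
\begin{split}
H(A|B)_\rho&=H(\rho_A)-H(\rho\|\rho_A\otimes\rho_B)\\
&=\sum_iH(\rho_i)-H(\rho\|\rho_1\otimes\cdots\otimes\rho_n\otimes\rho_B).
\end{split}
\end{equation}
It equals $H(\rho)-H(\rho_B)$ whenever $H(\rho_B)<+\infty$. A state is called \textit{fully separable} if it lies in the closed convex hull of the states of the form $\alpha_1\otimes\cdots\otimes\alpha_n\otimes\beta$.

\begin{definition}\label{w-def}
Let $\mathcal L$ be the set of Hermitian operators $G$ on $AB$ such that $0\leq G\leq nI$ and, for each $i$, there is a bounded Hermitian operator $G_i$ acting trivially on $A_i$ with $0\leq G-G_i\leq I$. The Wasserstein distance per site is
$$
w(\rho,\sigma)=\frac1n\sup_{G\in\mathcal L}\Tr G(\rho-\sigma).
$$
\end{definition}

The function $w$ is symmetric, since $G\in\mathcal L$ implies $nI-G\in\mathcal L$. For trivial $B$ and finite dimensional sites, $nw$ is the distance $W_1$ of \cite{DMTL} in its dual form. In that case $W_1\leq n$, so the condition $0\leq G\leq nI$ only restricts an additive constant.

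\begin{lemma}\label{w-prop}
{\rm A)} $\frac1{2n}\|\rho-\sigma\|_1\leq w(\rho,\sigma)\leq\frac12\|\rho-\sigma\|_1$. In particular, $w$ is the trace distance for $n=1$.

{\rm B)} If $\rho-\sigma=\sum_iX_i$, where the $X_i$ are Hermitian trace class operators with $\PTr{A_i}X_i=0$, then $w(\rho,\sigma)\leq\frac1{2n}\sum_i\|X_i\|_1$.

{\rm C)} The distance $w$ does not increase under a tensor product of channels acting on $A_1,\ldots,A_n$ and $B$.
\end{lemma}

\textbf{Proof.} A) The set $\mathcal L$ contains all operators between $0$ and $I$, and all its elements lie between $0$ and $nI$.

B) We have $\Tr GX_i=\Tr(G-G_i)X_i\leq\frac12\|X_i\|_1$, because $\Tr X_i=0$.

C) The dual of such a channel is positive and unital, and it preserves the property of acting trivially on $A_i$. Hence it preserves the conditions defining $\mathcal L$. $\square$\vspace{5pt}

We will use Lieb's triple matrix inequality \cite{Lieb} in the form given in \cite{SBT}. For positive definite matrices $a,b,c$ of the same size,
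\begin{equation}\label{lieb}
\Tr\exp(\log a-\log c+\log b)\leq\int_{\mathbb R}\Tr\!\left[a\,c^{-\frac{1+\mathrm it}2}\,b\,c^{-\frac{1-\mathrm it}2}\right]\mu(dt),
\end{equation}
where $\mu(dt)=\frac\pi2(1+\cosh\pi t)^{-1}dt$ is a probability measure.

For real $m\geq1$ and $\eps\in(0,1]$ put
\begin{equation}\label{phi}
\varphi_m(\eps)=\min_{0<s\leq1}\left[\eps\log\frac1s+\log(1-s+sm)\right].
\end{equation}
If $\eps<1-1/m$, the minimum is attained at $s=\eps/((1-\eps)(m-1))$ and equals $h_2(\eps)+\eps\log(m-1)$. Otherwise it is attained at $s=1$ and equals $\log m$; in this case $(1-\eps)\log m\leq\eta(1-\eps)$. Thus always
\begin{equation}\label{phi-b}
\varphi_m(\eps)\leq h_2(\eps)+\eps\log m.
\end{equation}

\section{The entropy approximators and the tail entropy}

For natural $k$ the approximator $H_k(\omega)$ is defined in \cite{Sh} as the supremum of $\sum_a\pi_aH(\omega_a)$ over all countable ensembles $\{\pi_a,\omega_a\}$ of states of rank $\leq k$ with average $\omega$. We need a dual description of the error $H-H_k$. For \textit{real} $k\geq1$ put
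\begin{equation}\label{Delta}
\Delta_k(\omega)=\inf\left\{-\Tr\omega\log Q\;\middle|\;0\leq Q\leq I,\ \Tr Q\leq k\right\},
\end{equation}
where $-\Tr\omega\log Q=+\infty$ if the support of $Q$ does not contain that of $\omega$. This function is nonnegative and nonincreasing in $k$. It is concave in $\omega$, being an infimum of affine functions. Assertion B below shows that the notation agrees with that of \cite{Sh}.

\begin{definition}
The tail entropy of a state $\omega$ at level $\eps\in(0,1]$ is
$$
\Theta_\eps(\omega)=\sup\left\{H(\tau)\;\middle|\;0\leq\tau\leq\omega,\ \Tr\tau\leq\eps\right\}.
$$
\end{definition}

\begin{proposition}\label{formula}
Let $\omega=\sum_jp_j\pr{e_j}$ be a spectral decomposition with $p_1\geq p_2\geq\ldots$ and all $p_j>0$.

{\rm A)} If $\mathrm{rank}\,\omega\leq k$ then $\Delta_k(\omega)=0$. Otherwise there is $\theta>0$ such that the numbers $q_j=\min\{1,p_j/\theta\}$ have sum $k$, and
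$$
\Delta_k(\omega)=-\sum_jp_j\log q_j.
$$
In particular, $\Delta_1=H$.

{\rm B)} $\Delta_k(\omega)=H(\omega)-H_k(\omega)$ for every natural $k$.

{\rm C)} For every $\eps\in(0,1]$,
\begin{equation}\label{legendre}
\Theta_\eps(\omega)=\min_{k\geq1}\left[\eps\log k+\Delta_k(\omega)\right]=H(\tau_\eps),
\end{equation}
where $\tau_\eps=\sum_j\min\{p_j,\vartheta\}\pr{e_j}$ and $\vartheta\in(0,p_1]$ is determined by $\Tr\tau_\eps=\eps$.
\end{proposition}

The proof combines the usual water-filling argument with Madow's systematic sampling \cite{Madow}.\vspace{5pt}

\textbf{Proof.} A) In the first case take for $Q$ the support projector of $\omega$. In the second case $\theta$ exists because $\sum_j\min\{1,p_j/\theta\}$ is continuous in $\theta$, tends to $\mathrm{rank}\,\omega$ as $\theta\to0$, and tends to $0$ as $\theta\to+\infty$.

Let $Q$ be admissible in (\ref{Delta}) and put $x_j=\langle e_j|Q|e_j\rangle$. Concavity of the logarithm and the bound $\sum_jx_j\leq k$ give
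$$
-\Tr\omega\log Q\geq\sum_j(-p_j\log x_j+\theta x_j)-\theta k.
$$
The $j$-th term is minimal on $[0,1]$ at $x_j=q_j$. So the right side is at least $-\sum_jp_j\log q_j$, and this value is attained at $Q=\sum_jq_j\pr{e_j}$. For $k=1$ one can take $\theta=1$.

B) If $\mathrm{rank}\,\omega\leq k$, both sides vanish. Otherwise we work in the support of $\omega$ and put $T=\sum_j\max\{p_j,\theta\}\pr{e_j}$. By A,
$$
H(\omega)-\Delta_k(\omega)=-\Tr\omega\log T.
$$
Let $r\leq k$ be the number of indices with $q_j=1$. Since $\sum_{j>r}p_j=(k-r)\theta$, the $k$ largest eigenvalues of $T$ have sum $1$.

Let $\nu=\sum_m\nu_m\pr{u_m}$ be a spectral decomposition of a state of rank $\leq k$. The numbers $t_m=\langle u_m|T|u_m\rangle$ have sum at most $1$. Hence
$$
H(\nu)\leq-\sum_m\nu_m\log t_m\leq-\Tr\nu\log T.
$$
Averaging over an ensemble gives $H_k(\omega)\leq-\Tr\omega\log T$.

For the converse, cut $[0,k)$ into consecutive half-open intervals $J_j$ of lengths $q_j$. Let $u$ be uniformly distributed on $[0,1)$, and let $S$ be the set of those $j$ for which $J_j$ meets $u+\mathbb Z$. The random set $S$ has exactly $k$ elements, contains all $j\leq r$, and contains each $j$ with probability $q_j$. It takes countably many values. Therefore the operators
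$$
\nu_S=\sum_{j\in S}\max\{p_j,\theta\}\pr{e_j}
$$
form a countable ensemble of states of rank $k$ with average $\omega$. Each of them satisfies $H(\nu_S)=-\Tr\nu_S\log T$.

C) Let $0\leq\tau\leq\omega$ with $\Tr\tau\leq\eps$, and let $Q$ be admissible in (\ref{Delta}). Nonnegativity of the relative entropy and of the operator $-\log Q$ gives
$$
H(\tau)\leq(\Tr\tau)\log k-\Tr\tau\log Q\leq\eps\log k-\Tr\omega\log Q.
$$
Both inequalities are equalities for $\tau=\tau_\eps$, $Q=\tau_\eps/\vartheta$ and $k=\eps/\vartheta\geq1$. $\square$

\section{The continuity bound}

\subsection{The main inequality}

\begin{theorem}\label{main}
Let $\rho$ and $\sigma$ be states of $A_1\ldots A_nB$ with $w(\rho,\sigma)\leq\eps$, where $\eps\in(0,1]$. Put
$$
\delta=\frac1n\left[H(A|B)_\rho-H(A|B)_\sigma\right].
$$

{\rm A)} For all real $k,l\geq1$,
\begin{equation}\label{main-A}
\delta\leq\varphi_{kl}(\eps)+\frac1n\sum_{i=1}^n\left[\Delta_k(\rho_i)+\Delta_l(\sigma_i)\right].
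\end{equation}

{\rm B)} The following inequality holds:
\begin{equation}\label{main-B}
|\delta|\leq h_2(\eps)+\Theta_\eps(\bar\rho)+\Theta_\eps(\bar\sigma).
\end{equation}

{\rm C)} If $\sigma$ is fully separable then, for all real $k\geq1$,
\begin{equation}\label{main-C}
\delta\leq\varphi_{k}(\eps)+\frac1n\sum_{i=1}^n\Delta_k(\rho_i).
\end{equation}
\end{theorem}

If $\dim\mathcal H=d$ then $\Delta_d=0$. With $k=l=d$, assertion A becomes the main theorem of \cite{BCKLZ} for $n=1$ and the bound of \cite{DT} for trivial $B$. Assertion C with $n=1$ gives the bounds of \cite{Aud,AS}.

The proof rests on the following weighted form of the pinching inequality and on proposition \ref{witness} below.

\begin{lemma}\label{pinch}
Let $X\geq0$ act on a product $\mathcal H_1\otimes\mathcal H_2$ of finite dimensional spaces, and let $Q>0$ act on $\mathcal H_1$. Then
$$
X\leq(\Tr Q)\;Q^{-1}\otimes\PTr{\mathcal H_1}X.
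$$
\end{lemma}

\textbf{Proof.} It suffices to take $X=\pr\psi$. Let $Q=\sum_jq_j\pr{e_j}$ and $\psi=\sum_je_j\otimes\psi_j$, so that $\PTr{\mathcal H_1}X=\sum_j\pr{\psi_j}$. For any vector $\phi=\sum_je_j\otimes\phi_j$ the Cauchy--Schwarz inequality gives
$$
|\langle\phi|\psi\rangle|^2\leq\Big(\sum_jq_j\Big)\sum_jq_j^{-1}|\langle\phi_j|\psi_j\rangle|^2\leq(\Tr Q)\,\langle\phi|Q^{-1}\otimes\PTr{\mathcal H_1}X|\phi\rangle.\quad\square
$$

The next proposition produces a single Lipschitz observable. It bounds the conditional entropy from below at $\sigma$ and from above at every state.

\begin{proposition}\label{witness}
Let all the systems be finite dimensional, let $\sigma>0$ be a state of $AB$, and let $s\in(0,1]$ and $k,l\geq1$. Let $P_i,Q_i$ be operators on $A_i$ with
$$
0<P_i\leq I,\qquad 0<Q_i\leq I,\qquad \Tr P_i\leq k.
$$
Put $P=\bigotimes_iP_i$ and $Q=\bigotimes_iQ_i$. Assume that either
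\begin{enumerate}[\rm 1)]
\item $\Tr Q_i\leq l$ for all $i$, or
\item $\sigma$ is fully separable, $l=1$ and $Q_i=I$ for all $i$.
\end{enumerate}
Then there is an operator $G\in\log(1/s)\cdot\mathcal L$ such that
\begin{equation}\label{lower}
H(A|B)_\sigma\geq\Tr\sigma G+\Tr\sigma_A\log Q-n\log l
\end{equation}
and, for every state $\rho$ of $AB$,
\begin{equation}\label{upper}
H(A|B)_\rho\leq\Tr\rho G-\Tr\rho_A\log P-n\log l+n\log(1-s+skl).
\end{equation}
\end{proposition}

\textbf{Proof.} Consider the completely positive maps
$$
\mathcal R_i(X)=l\,Q_i^{-1}\otimes\PTr{A_i}X,\qquad\mathcal N_i=(1-s)\,\mathrm{Id}+s\,\mathcal R_i.
$$
Maps with different indices commute. We claim that
\begin{equation}\label{order}
X\leq\mathcal N_i(X)\qquad\text{and}\qquad s\,\mathcal R_i(X)\leq\mathcal N_i(X)\leq\mathcal R_i(X)
\end{equation}
for $X=\sigma$ and for every $X$ obtained from $\sigma$ by applying these maps. It suffices to check that $X\leq\mathcal R_i(X)$. In case 1) this is lemma \ref{pinch}. In case 2) each such $X$ is a sum of tensor products of positive operators, and $a\leq(\Tr a)I$ for $a\geq0$.

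Define
$$
\zeta=\mathcal N_1\cdots\mathcal N_n(\sigma),\qquad\xi=\mathcal R_1\cdots\mathcal R_n(\sigma)=l^n\,Q^{-1}\otimes\sigma_B,
$$
and put
$$
G=\log\xi-\log\zeta.
$$
Applying (\ref{order}) one site at a time, and using positivity of the maps, we get
\begin{equation}\label{global}
\sigma\leq\zeta\qquad\text{and}\qquad s^n\xi\leq\zeta\leq\xi.
\end{equation}

\textit{The Lipschitz property.} By (\ref{global}) and operator monotonicity of the logarithm, $0\leq G\leq n\log(1/s)I$. Fix $i$, let $X$ be the image of $\sigma$ under all the $\mathcal N_j$ with $j\neq i$, and put $\xi_i=\mathcal R_i(X)$. Since $\zeta=\mathcal N_i(X)$, (\ref{order}) gives $s\,\xi_i\leq\zeta\leq\xi_i$. Hence the operator $G_i=\log\xi-\log\xi_i$ satisfies
$$
0\leq G-G_i=\log\xi_i-\log\zeta\leq\log(1/s)I.
$$
Each of $\xi$ and $\xi_i$ is the tensor product of $Q_i^{-1}$ with a positive definite operator on the remaining systems. So the terms $\log Q_i$ cancel in $G_i$, and $G_i$ acts trivially on $A_i$. Thus $G\in\log(1/s)\cdot\mathcal L$.

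\textit{Inequality (\ref{lower}).} Since $\log\sigma\leq\log\zeta$, we have
$$
\Tr\sigma G\leq\Tr\sigma(\log\xi-\log\sigma)=n\log l-\Tr\sigma_A\log Q+H(A|B)_\sigma.
$$

\textit{Inequality (\ref{upper}).} By continuity we may assume $\rho>0$. Apply the Gibbs variational inequality $H(\rho)+\Tr\rho M\leq\log\Tr e^M$ to
$$
M=\log\zeta-\log\xi+\log(P\otimes\rho_B).
$$
This gives
\begin{equation}\label{gibbs}
H(A|B)_\rho-\Tr\rho G+\Tr\rho_A\log P\leq\log\Tr e^M.
\end{equation}
We estimate $\Tr e^M$ by (\ref{lieb}). For $z=(1+\mathrm it)/2$ we have
$$
\xi^{-z}(P\otimes\rho_B)\xi^{-\bar z}=l^{-n}\,Y_1\otimes\cdots\otimes Y_n\otimes V,
$$
where $Y_i=Q_i^zP_iQ_i^{\bar z}$ and $V=\sigma_B^{-z}\rho_B\sigma_B^{-\bar z}$. Since $z+\bar z=1$, these operators satisfy
$$
0\leq Y_i\leq I,\qquad\Tr Q_i^{-1}Y_i=\Tr P_i\leq k,\qquad V\geq0,\qquad\Tr\sigma_BV=1.
$$
Regarding $\mathcal N_i$ as a map on $A_i$ alone, we obtain for its dual
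$$
0\leq\mathcal N_i^*(Y_i)=(1-s)Y_i+sl\,(\Tr Q_i^{-1}Y_i)\,I\leq(1-s+skl)\,I.
$$
Therefore, for every $t$,
\begin{align*}
\Tr\zeta\,(Y_1\otimes\cdots\otimes Y_n\otimes V)&=\Tr\sigma\,(\mathcal N_1^*(Y_1)\otimes\cdots\otimes\mathcal N_n^*(Y_n)\otimes V)\\
&\leq(1-s+skl)^n.
\end{align*}
By (\ref{lieb}), $\Tr e^M\leq l^{-n}(1-s+skl)^n$. Together with (\ref{gibbs}) this proves (\ref{upper}). $\square$\vspace{5pt}

The passage to infinite dimensions is provided by the following lemma, proved in the Appendix.

\begin{lemma}\label{trunc}
There are channels $\Lambda_m$ on a site and $\Lambda'_m$ on $B$, all with finite dimensional output, with the following property. For every state $\rho$ of $AB$, every $i$ and every $k\geq1$, the states $\rho^m=(\Lambda_m^{\otimes n}\otimes\Lambda'_m)(\rho)$ satisfy
$$
\lim_{m\to\infty}H(A|B)_{\rho^m}=H(A|B)_\rho,\qquad\limsup_{m\to\infty}\Delta_k(\rho^m_i)\leq\Delta_k(\rho_i).
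$$
\end{lemma}

\textbf{Proof of theorem \ref{main}.} Let first all the systems be finite dimensional and $\sigma>0$. The operator $G$ of proposition \ref{witness} satisfies $\Tr G(\rho-\sigma)\leq n\eps\log(1/s)$. Subtracting (\ref{lower}) from (\ref{upper}), we get
\begin{equation}\label{raw}
\delta\leq\eps\log\frac1s+\log(1-s+skl)-\frac1n\sum_i\left[\Tr\rho_i\log P_i+\Tr\sigma_i\log Q_i\right].
\end{equation}
Mixing both states with the same small amount of the maximally mixed state does not increase $w$ and preserves full separability. So (\ref{raw}) holds, by continuity, without the assumption $\sigma>0$.

In dimension $d$ the infimum in (\ref{Delta}) may be restricted to $Q>0$, as one sees by replacing $Q$ with $(1-t)Q+tI/d$ and letting $t\to0$. In case 1) we minimize (\ref{raw}) over $s$, $P_i$ and $Q_i$ and obtain (\ref{main-A}). In case 2) we minimize over $s$ and $P_i$ and obtain (\ref{main-C}).

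In general, apply these inequalities to the states $\rho^m$ and $\sigma^m$ of lemma \ref{trunc}. By lemma \ref{w-prop}C we have $w(\rho^m,\sigma^m)\leq\eps$, and $\sigma^m$ is fully separable if $\sigma$ is. Letting $m\to\infty$ proves A and C.

By (\ref{phi-b}) and concavity of $\Delta_k$, assertion A implies
$$
\delta\leq h_2(\eps)+\left[\eps\log k+\Delta_k(\bar\rho)\right]+\left[\eps\log l+\Delta_l(\bar\sigma)\right].
$$
Minimizing over $k$ and $l$ by (\ref{legendre}), and then exchanging $\rho$ and $\sigma$, we obtain B. $\square$

\subsection{Optimality}

For a one-site state $\omega$ let $\Omega_n(\omega,\eps)$ be the supremum of
$$
\frac1n\left|H(A|B)_\rho-H(A|B)_\sigma\right|
$$
over all systems $B$ and all states with $w(\rho,\sigma)\leq\eps$ and $\rho_i=\sigma_i=\omega$ for every $i$.

\begin{theorem}\label{optimal}
For every state $\omega$ with finite entropy, every $n$ and every $\eps\in(0,1]$,
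$$
2\Theta_\eps(\omega)\leq\Omega_n(\omega,\eps)\leq2\Theta_\eps(\omega)+h_2(\eps).
$$
If $\omega$ is maximally mixed of rank $d$ then $\Omega_n(\omega,\eps)=\varphi_{d^2}(\eps)$.
\end{theorem}

\textbf{Proof.} The upper bounds follow from theorem \ref{main}. It suffices to prove the lower bounds for $n=1$, using pairs of states with equal marginals on $B$. Indeed, for such a pair the identity
$$
\rho^{\otimes n}-\sigma^{\otimes n}=\sum_i\rho^{\otimes(i-1)}\otimes(\rho-\sigma)\otimes\sigma^{\otimes(n-i)}
$$
and lemma \ref{w-prop}B give $w(\rho^{\otimes n},\sigma^{\otimes n})\leq\frac12\|\rho-\sigma\|_1$. The conditional entropy is additive on tensor powers.

Write the operator $\tau_\eps$ of proposition \ref{formula}C as $\tau=\sum_jt_j\pr{e_j}$, and put
\begin{equation}\label{psi}
\psi=\sum_j\sqrt{t_j}\;e_j\otimes e_j.
\end{equation}
Let $B$ have the space $\mathcal H\oplus\mathbb Cf$, where $f$ is a unit vector, and let
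$$
\rho=(\omega-\tau)\otimes\pr f+\eps^{-1}\tau\otimes\tau,\qquad\sigma=(\omega-\tau)\otimes\pr f+\pr\psi.
$$
These states have the marginal $\omega$ on $A$, equal marginals on $B$, and trace distance at most $\eps$. Their conditional entropies are $H(\omega-\tau)+H(\tau)$ and $H(\omega-\tau)-H(\tau)$. The difference is $2\Theta_\eps(\omega)$.

For the last assertion we may assume $d\geq2$ and use the pair from \cite{BCKLZ}. Let $\sigma$ be a maximally entangled state on $\mathbb C^d\otimes\mathbb C^d$, and let
$$
\rho=(1-t)\sigma+t\,\frac{I-\sigma}{d^2-1},\qquad t=\min\{\eps,1-d^{-2}\}.
$$
All the marginals are maximally mixed, the trace distance is $t$, and the conditional entropies differ by $H(\rho)=\varphi_{d^2}(\eps)$. $\square$

\begin{remark}\rm
For the maximally mixed state $\Theta_\eps(\omega)=\eps\log d$, and $\varphi_{d^2}(\eps)-2\eps\log d\to h_2(\eps)$ as $d\to\infty$. So the term $h_2(\eps)$ in (\ref{main-B}) cannot be decreased for any $\eps$ and $n$.
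\end{remark}

\begin{remark}\rm
The term depending on $\sigma$, which is absent from (\ref{main-C}), is necessary for entangled $\sigma$ even if $B$ is trivial. Let $\rho$ be the product of $n-1$ maximally mixed states of rank $2$ and a pure state of the last site. Let $\sigma$ be a pure state in which the last site purifies the same state of the first $n-1$ sites. Then $w(\rho,\sigma)\leq1/n$ by lemma \ref{w-prop}B, and $\Delta_2(\rho_i)=0$ for all $i$. Nevertheless $\delta=(1-1/n)\log2$.
\end{remark}

\section{The continuity conditions}

\subsection{The uniform approximation property}

Following \cite{Sh}, a set $\mathcal A$ of states has the \textit{uniform approximation property} (UA-property) if
$$
\lim_{k\to\infty}\sup_{\omega\in\mathcal A}\Delta_k(\omega)=0.
$$
By \cite[theorem 2]{Sh}, for compact $\mathcal A$ this is equivalent to continuity of the entropy on $\mathcal A$. By \cite[remark 5]{Sh}, the equivalence fails already for relatively compact convex sets. The following criterion needs no topological or convexity assumption.

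\begin{theorem}\label{criterion}
For an arbitrary set $\mathcal A$ of states with finite entropy the following statements are equivalent:
\begin{enumerate}[\rm (i)]
\item $\mathcal A$ has the UA-property;
\item $\sup_{\omega\in\mathcal A}\Theta_\eps(\omega)\to0$ as $\eps\to0$;
\item there is a function $\kappa$, tending to $0$ as $\eps\to0$, such that
$$
w(\rho,\sigma)\leq\eps\quad\Longrightarrow\quad\frac1n\left|H(A|B)_\rho-H(A|B)_\sigma\right|\leq\kappa(\eps)
$$
for every $n$, every $B$ and all states with one-site marginals in $\mathcal A$;
\item the von Neumann entropy is uniformly continuous in the trace norm on the set of states of $A_1A_2$ with both marginals in $\mathcal A$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} (i)$\Rightarrow$(iii). By theorem \ref{main}A one can take
$$
\kappa(\eps)=\inf_k\Big[\varphi_{k^2}(\eps)+2\sup_{\omega\in\mathcal A}\Delta_k(\omega)\Big].
$$

(iii)$\Rightarrow$(iv). Take $n=2$ and trivial $B$, and use lemma \ref{w-prop}A.

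(iv)$\Rightarrow$(ii). Let $\omega\in\mathcal A$ and $\eps<1$. Take $\tau$ and $\psi$ as in (\ref{psi}), and put $\chi=(1-\eps)^{-1}(\omega-\tau)\otimes(\omega-\tau)$. The states
$$
\rho=\chi+\eps^{-1}\tau\otimes\tau,\qquad\sigma=\chi+\pr\psi
$$
have all marginals equal to $\omega$, and their trace distance is at most $\eps$. By (\ref{mix}),
$$
H(\rho)\geq H(\chi)+2H(\tau),\qquad H(\sigma)\leq H(\chi)+h_2(\eps).
$$
Hence $2\Theta_\eps(\omega)\leq H(\rho)-H(\sigma)+h_2(\eps)$. By (iv), the right side tends to $0$ uniformly in $\omega$.

(ii)$\Rightarrow$(i). Given $\gamma>0$, choose $\eps$ such that $\Theta_\eps\leq\gamma$ on $\mathcal A$. For $\omega\in\mathcal A$ the minimizing $k$ in (\ref{legendre}) satisfies $k\leq e^{\gamma/\eps}$ and $\Delta_k(\omega)\leq\gamma$. So $\Delta_k\leq\gamma$ on $\mathcal A$ for all $k\geq e^{\gamma/\eps}$. $\square$\vspace{5pt}

Thus continuity of the entropy on a compact set of states of \textit{one} site implies equicontinuity of the entropy per site for \textit{any number} of sites, with any side information. Every set of states shown in \cite{Sh} to have the UA-property satisfies (iii).

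The bounds pass to linear combinations of conditional entropies. For example, theorem \ref{main}B and lemma \ref{w-prop}C give the following.

\begin{corollary}\label{cmi}
Let $\rho$ and $\sigma$ be states of $A_1\ldots A_nBC$ with $w(\rho,\sigma)\leq\eps$, where $BC$ plays the role of $B$ in definition \ref{w-def}. Then the conditional mutual information $I(A\!:\!B|C)=H(A|C)-H(A|BC)$ satisfies
$$
\frac1n\left|I(A\!:\!B|C)_\rho-I(A\!:\!B|C)_\sigma\right|\leq2\left[h_2(\eps)+\Theta_\eps(\bar\rho)+\Theta_\eps(\bar\sigma)\right].
$$
\end{corollary}

\subsection{States with bounded energy}

Let $\dim\mathcal H=+\infty$. Let $\mathsf H\geq0$ be a Hamiltonian of one site such that
$$
Z(\beta)=\Tr e^{-\beta\mathsf H}<+\infty\quad\text{for all }\beta>0,
$$
and let $e_0$ be a unit vector with $\mathsf He_0=0$. Let $F(x)$ be the maximal entropy of a state with mean energy at most $x$. Let $F_+(x)$ be the same maximum over the states supported on $e_0^\perp$; we use it only for large $x$. Both maxima are attained at Gibbs states, and
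$$
F(x)=\min_{\beta>0}\left[\beta x+\log Z(\beta)\right],\qquad F_+(x)=\min_{\beta>0}\left[\beta x+\log(Z(\beta)-1)\right].
$$
The first formula shows that $\eps F(E/\eps)\to0$ as $\eps\to0$. The minimizer $\beta_x$ in the second formula tends to $0$ as $x\to+\infty$, so $Z(\beta_x)\to+\infty$. Hence
\begin{equation}\label{gap}
0\leq F(x)-F_+(x)\leq\log\frac{Z(\beta_x)}{Z(\beta_x)-1}\to0\qquad(x\to+\infty).
\end{equation}

\begin{corollary}\label{energy}
Let $E>0$, $\Tr\mathsf H\bar\rho\leq E$ and $w(\rho,\sigma)\leq\eps\leq1$.

{\rm A)} If also $\Tr\mathsf H\bar\sigma\leq E$, then
\begin{equation}\label{en-A}
\frac1n\left|H(A|B)_\rho-H(A|B)_\sigma\right|\leq h_2(\eps)+2\eps F(E/\eps).
\end{equation}
For $n=1$, the supremum of the left side over all $B$ and all such pairs differs from the right side by $o(\eps)$ as $\eps\to0$.

{\rm B)} If $\sigma$ is fully separable and $\eps$ is below a threshold depending only on $\mathsf H$ and $E$, then
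$$
\frac1n\left[H(A|B)_\rho-H(A|B)_\sigma\right]\leq h_2(\eps)+\eps F_+(E/\eps).
$$
This bound is attained for every $n$.
\end{corollary}

For $n=1$ and trivial $B$, the optimal bound in B is known from \cite{BDJS}.\vspace{5pt}

\textbf{Proof.} A) If $\Tr\mathsf H\omega\leq E$, then $\eps^{-1}\tau_\eps$ is a state with energy at most $E/\eps$. So $\Theta_\eps(\omega)\leq\eps F(E/\eps)$, and (\ref{en-A}) follows from (\ref{main-B}).

For small $\eps$ let $\gamma$ and $\gamma_+$ be the states attaining $F(E/\eps)$ and $F_+(E/\eps)$. Let $\phi\in\mathcal H\otimes\mathcal H$ purify $\gamma$, and put $\omega=(1-\eps)\pr{e_0}+\eps\gamma_+$. With $B$ as in the proof of theorem \ref{optimal}, let
$$
\rho=\omega\otimes\pr f,\qquad\sigma=(1-\eps)\pr{e_0}\otimes\pr f+\eps\pr\phi.
$$
These states satisfy the energy constraint, and their trace distance is $\eps$. Their conditional entropies differ by
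\begin{equation}\label{en-low}
h_2(\eps)+\eps F_+(E/\eps)+\eps F(E/\eps).
\end{equation}
It remains to use (\ref{gap}).

B) Put $\beta=\beta_{E/\eps}$ and $k=Z(\beta)$. For small $\eps$ we have $\eps<1-1/k$. Taking $Q=e^{-\beta\mathsf H}$ in (\ref{Delta}) gives $\Delta_k(\rho_i)\leq\beta\,\Tr\mathsf H\rho_i$. So the right side of (\ref{main-C}) is at most
$$
h_2(\eps)+\eps\log(Z(\beta)-1)+\beta E=h_2(\eps)+\eps F_+(E/\eps).
$$
Equality holds for trivial $B$, $\rho=\omega^{\otimes n}$ and $\sigma=\pr{e_0}^{\otimes n}$. $\square$

\begin{example}\rm
Consider translation invariant, locally normal states of a lattice of such sites, with mean one-site energy at most $E$. Apply (\ref{en-A}) to growing boxes. If the upper limit of the distances $w$ between the restrictions of two states is less than $\eps$, then their mean entropies differ by at most $h_2(\eps)+2\eps F(E/\eps)$. This extends the continuity of the mean entropy proved for spins in \cite{DT} to bosonic lattice systems.
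\end{example}

\subsection{Bosonic modes}

Let each site be a bosonic mode and $\mathsf H=a^\dagger a$. Then $F(x)=g(x)$ and $F_+(x)=g(x-1)$, where $g(x)=(x+1)\log(x+1)-x\log x$. By (\ref{en-A}) and (\ref{en-low}), the modulus of continuity of the conditional entropy of one mode with energy at most $E$ is
$$
h_2(\eps)+2\eps\,g(E/\eps)+O(\eps^2)=3\eps\log\frac1\eps+(2\log E+3)\,\eps+O(\eps^2).
$$

For modes it is also natural to measure transport by displacements in phase space (for distances of this type see \cite{RD}). Let $D_i(z)=\exp(za_i^\dagger-\bar za_i)$, and put
$$
v(\rho,\sigma)=\frac1n\sup\Tr G(\rho-\sigma).
$$
The supremum is over the bounded Hermitian operators $G$ on $AB$ such that
$$
\|D_i(z)^*GD_i(z)-G\|\leq|z|\qquad\text{for all }i\text{ and all }z\in\mathbb C.
$$
The following lemma is proved in the Appendix.

\begin{lemma}\label{phase}
If $\bar\rho$ and $\bar\sigma$ have mean photon number at most $E$, then
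$$
w(\rho,\sigma)\leq\sqrt{8\,v(\rho,\sigma)}\left(\frac{2E+1}{\pi}\right)^{1/4}.
$$
\end{lemma}

Together with corollary \ref{energy}A it gives the following result.

\begin{corollary}
On states with at most $E$ photons per mode on average, the conditional entropy per mode is uniformly continuous in the distance $v$. The modulus depends only on $E$, not on $n$ or $B$.
\end{corollary}

The classical analogue of this corollary is false. Rounding a random variable to a fine grid moves it arbitrarily little and sends its differential entropy to $-\infty$. This is why regularity of the densities is assumed in \cite{PW}.

\section{Conclusion}

Up to the term $h_2(\eps)$, the continuity of the conditional entropy per site is governed by one explicit function of the spectrum of the one-site marginal. The number of sites, the dimension and the side information play no further role. The functions $\Delta_k$ were introduced in \cite{Sh} for a qualitative purpose, and they turn out to contain exactly this quantitative information.

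We have not determined the modulus exactly in every case. It is exact for maximally mixed marginals and in corollary \ref{energy}B. For a general marginal a gap of at most $h_2(\eps)$ remains. For one system with the energy of both states bounded, the gap is $o(\eps)$; we expect that (\ref{en-low}) is the exact value for small $\eps$, but we have not proved this. We do not claim that corollary \ref{cmi} or lemma \ref{phase} is optimal.

\section{Appendix: the proofs of the auxiliary results}

\textbf{The proof of lemma \ref{trunc}.} Let $\Pi_m$ be finite rank projectors on $\mathcal H$ increasing to $I$. Adjoin to $\mathcal H$ an orthogonal unit vector $f$ and put
$$
\Lambda_m(X)=\Pi_mX\Pi_m+\Tr[(I-\Pi_m)X]\,\pr f.
$$
Define $\Lambda'_m$ on $B$ in the same way. Then $\rho^m\to\rho$ in the trace norm on the enlarged spaces.

Let $\omega$ be a one-site state with eigenvalues $p_1\geq p_2\geq\ldots$, and put $t=\Tr(I-\Pi_m)\omega$. Let $q_j$ be the optimal numbers from proposition \ref{formula}A, with $q_j=1$ on the support if $\mathrm{rank}\,\omega\leq k$. By the minimax principle, the ordered nonzero eigenvalues $p'_j$ of $\Pi_m\omega\Pi_m$ satisfy $p_j'\leq p_j$. Let $e_j'$ be the corresponding eigenvectors. The operator
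$$
Q=(1-t)\sum_jq_j\pr{e_j'}+t\pr f
$$
is admissible in (\ref{Delta}). Hence
$$
\Delta_k(\Lambda_m(\omega))\leq-\sum_jp_j'\log q_j+h_2(t)\leq\Delta_k(\omega)+h_2(t).
$$
Since $t\to0$ as $m\to\infty$, this proves the second assertion.

For $k=1$, the second assertion and lower semicontinuity of the entropy give $H(\rho_i^m)\to H(\rho_i)$. The relative entropy
$$
H(\rho^m\|\rho^m_1\otimes\cdots\otimes\rho^m_n\otimes\rho^m_B)
$$
is at most the corresponding quantity for $\rho$, by monotonicity. By lower semicontinuity it converges to that quantity. The first assertion now follows from (\ref{ce}). $\square$\vspace{5pt}

\textbf{The proof of lemma \ref{phase}.} For $t>0$ let $p(z)=(\pi t)^{-1}e^{-|z|^2/t}$, and define
$$
\Gamma_i(X)=\int_{\mathbb C}D_i(z)XD_i(z)^*\,p(z)\,d^2z,\qquad\Gamma=\Gamma_1\cdots\Gamma_n.
$$

We first estimate $w(\rho,\Gamma(\rho))$. Let $E_i$ be the mean photon number of $\rho_i$, and write $D_i(z)=e^{\mathrm iR_z}$ with self-adjoint $R_z$. The inequality $\cos x\geq1-x^2/2$ gives
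$$
1-|\Tr\rho D_i(z)|^2\leq\Tr\rho R_z^2.
$$
The average of the right side with the density $p$ is $t(2E_i+1)$. Passing to a purification of $\rho$ and using concavity of the square root, we get
$$
\tfrac12\|\rho-\Gamma_i(\rho)\|_1\leq\int\sqrt{1-|\Tr\rho D_i(z)|^2}\;p(z)\,d^2z\leq\sqrt{t(2E_i+1)}.
$$
Lemma \ref{w-prop}B with $X_i=\Gamma_1\cdots\Gamma_{i-1}(\rho-\Gamma_i(\rho))$ now gives $w(\rho,\Gamma(\rho))\leq\sqrt{t(2E+1)}$. The same bound holds for $\sigma$.

Next let $G\in\mathcal L$ and $G'=\Gamma^*(G)$. Fix $i$, and let $K$ be the image of $G-G_i$ under all the $\Gamma_j^*$ with $j\neq i$. Then $0\leq K\leq I$. Since $\Gamma^*(G_i)$ acts trivially on $A_i$,
$$
D_i(u)^*G'D_i(u)-G'=\int\left[p(z-u)-p(z)\right]D_i(z)^*KD_i(z)\,d^2z.
$$
The norm of this operator is at most the total variation distance between the two Gaussian densities, which is at most $|u|/\sqrt{\pi t}$. Hence $w(\Gamma(\rho),\Gamma(\sigma))\leq v(\rho,\sigma)/\sqrt{\pi t}$.

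By the triangle inequality,
$$
w(\rho,\sigma)\leq2\sqrt{t(2E+1)}+\frac{v(\rho,\sigma)}{\sqrt{\pi t}}.
$$
Taking the infimum over $t$ proves the lemma. $\square$

\begin{thebibliography}{99}

\bibitem{AS} M.A.~Alhejji, G.~Smith, ``A tight uniform continuity bound for equivocation'', Proc. IEEE ISIT, 2270--2274 (2020).

\bibitem{AF} R.~Alicki, M.~Fannes, ``Continuity of quantum conditional information'', J. Phys. A \textbf{37}, L55--L57 (2004).

\bibitem{Aud} K.M.R.~Audenaert, ``A sharp continuity estimate for the von Neumann entropy'', J. Phys. A \textbf{40}, 8127--8136 (2007).

\bibitem{BDJ} S.~Becker, N.~Datta, M.G.~Jabbour, ``From classical to quantum: uniform continuity bounds on entropies in infinite dimensions'', IEEE Trans. Inf. Theory \textbf{69}, 4128--4144 (2023).

\bibitem{BDJS} S.~Becker, N.~Datta, M.G.~Jabbour, M.E.~Shirokov, ``Optimal continuity bound for the von Neumann entropy under energy constraints'', arXiv:2410.02686.

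\bibitem{BCKLZ} M.~Berta, P.~Costa Rico, G.~Kossmann, L.~Lami, J.A.~Zeiss, ``Sharp continuity of quantum conditional entropy'', arXiv:2607.24687.

\bibitem{DMTL} G.~De Palma, M.~Marvian, D.~Trevisan, S.~Lloyd, ``The quantum Wasserstein distance of order 1'', IEEE Trans. Inf. Theory \textbf{67}, 6627--6643 (2021).

\bibitem{DR} G.~De Palma, C.~Rouz\'e, ``Quantum concentration inequalities'', Ann. Henri Poincar\'e \textbf{23}, 3391--3429 (2022).

\bibitem{DT} G.~De Palma, D.~Trevisan, ``The Wasserstein distance of order 1 for quantum spin systems on infinite lattices'', Ann. Henri Poincar\'e \textbf{24}, 4237--4282 (2023).

\bibitem{Fannes} M.~Fannes, ``A continuity property of the entropy density for spin lattice systems'', Commun. Math. Phys. \textbf{31}, 291--294 (1973).

\bibitem{GDL} F.~Girardi, G.~De Palma, L.~Lami, ``New approaches to almost i.i.d. information theory'', arXiv:2605.15114.

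\bibitem{Kuz} A.A.~Kuznetsova, ``Conditional entropy for infinite-dimensional quantum systems'', Theory Probab. Appl. \textbf{55}, 709--717 (2011).

\bibitem{Lieb} E.H.~Lieb, ``Convex trace functions and the Wigner--Yanase--Dyson conjecture'', Adv. Math. \textbf{11}, 267--288 (1973).

\bibitem{Madow} W.G.~Madow, ``On the theory of systematic sampling, II'', Ann. Math. Statist. \textbf{20}, 333--354 (1949).

\bibitem{MSR} G.~Mazzola, D.~Sutter, R.~Renner, ``Robust generalized quantum Stein's lemma'', arXiv:2605.16500.

\bibitem{OP} M.~Ohya, D.~Petz, \textit{Quantum Entropy and Its Use}, Springer, Berlin, 1993.

\bibitem{PW} Y.~Polyanskiy, Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels'', IEEE Trans. Inf. Theory \textbf{62}, 3992--4002 (2016).

\bibitem{RD} C.~Rouz\'e, N.~Datta, ``Concentration of quantum states from quantum functional and transportation cost inequalities'', J. Math. Phys. \textbf{60}, 012202 (2019).

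\bibitem{Sh} M.E.~Shirokov, ``Continuity of the von Neumann entropy'', Commun. Math. Phys. \textbf{296}, 625--654 (2010).

\bibitem{Sh-AFW} M.E.~Shirokov, ``Advanced Alicki--Fannes--Winter method for energy-constrained quantum systems and its use'', Quantum Inf. Process. \textbf{19}, 164 (2020).

\bibitem{SBT} D.~Sutter, M.~Berta, M.~Tomamichel, ``Multivariate trace inequalities'', Commun. Math. Phys. \textbf{352}, 37--58 (2017).

\bibitem{Winter} A.~Winter, ``Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints'', Commun. Math. Phys. \textbf{347}, 291--313 (2016).

\end{thebibliography}
\end{document}
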